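\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\oE}{\overline{E}}
\newcommand{\oD}{\overline{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{A short proof of global uniform regularity for the 3D incompressible MHD equations with slip boundary condition near a background magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
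\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Gao, Peng, Wu and Yao on the incompressible magnetohydrodynamic (MHD) equations in the half-space with slip boundary condition. The theorem says that small perturbations of a constant horizontal magnetic field are global, stay bounded in conormal Sobolev spaces and decay, uniformly in the viscosities in the $x_2$ and $x_3$ directions and in the vertical resistivity. We derive all of these assertions from one differential inequality for one quadratic functional. A time-dependent Fourier weight does the work of the separate tangential, negative order and decay estimates, and only one commutator remains to be estimated. The argument also reaches the endpoint of the time-weighted dissipation bound. As an application, we improve the time-uniform rates of the vanishing dissipation limit, under weaker assumptions on the data.
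\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the behavior, on the whole time axis, of the 3D anisotropic MHD equations near a background magnetic field when part of the dissipation is switched off. We first recall what happens without a magnetic field. For the Navier-Stokes equations
\[
\p_tu+u\cdot\nabla u-\nu_1\p_1^2u-\nu_2\p_2^2u-\nu_3\p_3^2u+\nabla p=0,\qquad \nabla\cdot u=0,
\]
with $\nu_1=\nu_2=1$, small data in $\R^3$ give global solutions however small $\nu_3$ is (cf.\ \cite{CDGG}), and the limit $\nu_3\to0$ can be justified globally in time in a half-space with slip boundary condition (cf.\ \cite{GWYY}). These arguments use both horizontal viscosities and break down when $\nu_2$ also tends to zero.

A magnetic field in the $x_2$ direction can stand in for $\nu_2$. Let $u$ be the velocity, $(0,1,0)+b$ the magnetic field and $p$ the total pressure. For $0<\ep\le1$ we consider
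\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\p_tu+u\cdot\nabla u-\p_1^2u-\ep\p_2^2u-\ep\p_3^2u+\nabla p=b\cdot\nabla b+\p_2b&\text{in }\R^3_+,\\
\p_tb+u\cdot\nabla b-\Delta_hb-\ep\p_3^2b=b\cdot\nabla u+\p_2u&\text{in }\R^3_+,\\
\nabla\cdot u=\nabla\cdot b=0&\text{in }\R^3_+,\\
u_3=b_3=0,\quad \p_3u_h=\p_3b_h=0&\text{on }\{x_3=0\},
\end{array}\right.
\end{equation}
where $u_h=(u_1,u_2)$, $\nabla_h=(\p_1,\p_2)$ and $\Delta_h=\p_1^2+\p_2^2$. We write $U=(u,b)$ and prescribe $U|_{t=0}=U_0$. The \emph{limit system} is \eqref{eq} with $\ep=0$ and with $u_3=b_3=0$ as the only boundary condition. For both systems, a solution is required to satisfy $U\in C_tL^2\cap L^\infty_tH^2$ and $\nabla p\in L^\infty_tL^2$ on bounded time intervals.

Let us review the work closest to ours. In $\R^3$, Lin, Wu and Zhu proved the stability of the limit system in $H^4$ \cite{LWZ1} and obtained decay rates \cite{LWZ2}. In domains with boundary, estimates that are uniform in the viscosity on a short time interval were proved by Xiao, Xin and Wu \cite{XXW} for the MHD equations, and by Masmoudi and Rousset \cite{MR}, in conormal spaces, for the Navier-Stokes equations. Global uniform estimates for \eqref{eq} are due to Gao, Peng, Wu and Yao \cite{GPWY}. Their proof uses four layers of energy functionals in a two-tier scheme in the spirit of Guo and Tice \cite{GT}. The same scheme has since been applied to compressible flows by Gao, Hu, Peng and Wu \cite{GHPW}. Our aim is to prove the main theorem of \cite{GPWY} by a much shorter route.

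To state it, let $\varphi(x_3)$ be smooth, with bounded derivatives, and comparable to $\min\{x_3,1\}$; the standard choice is $x_3/(1+x_3)$. Put $Z_3=\varphi\p_3$, $Z^\al=\p_1^{\al_1}\p_2^{\al_2}Z_3^{\al_3}$ and
\begin{gather*}
\|f\|_{H^k_{co}}^2=\sum_{|\al|\le k}\|Z^\al f\|_{L^2}^2,\qquad
\|f\|_{H^k_{tan}}^2=\sum_{|\al|\le k,\ \al_3=0}\|Z^\al f\|_{L^2}^2,\\
\|f\|_{X^k}^2=\sum_{j=0}^2\|\p_3^jf\|_{H^{k-j}_{co}}^2,\qquad
\|f\|_{Y^k}^2=\|f\|_{H^k_{tan}}^2+\|\p_3f\|_{H^{k-1}_{tan}}^2 .
\end{gather*}
Let $\Lambda_h^{-s}$ be the horizontal Fourier multiplier $|\xi_h|^{-s}$. In this notation the energy and dissipation norms of \cite{GPWY} are
\begin{align*}
\me&=\|U\|_{X^m}^2+\|\Lambda_h^{-s}U\|_{Y^{m-1}}^2,\\
\md&=\|(\p_1u,\nabla_hb)\|_{X^m}^2+\|\p_2u\|_{X^{m-1}}^2+\ep\|(\p_2u,\p_3u,\p_3b)\|_{X^m}^2,\\
\md_{tan}&=\|(\p_1u,\nabla_hb)\|_{Y^{m-1}}^2+\|\p_2u\|_{Y^{m-2}}^2+\ep\|(\p_2u,\p_3u,\p_3b)\|_{Y^{m-1}}^2 .
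\end{align*}

\begin{theo}\label{thm1}
Let $m\ge4$ be an integer and let $\frac9{10}<s<1$. There are $\delta_0,C>0$, depending only on $m$, $s$ and $\varphi$, with the following property. If $U_0$ satisfies the last two lines of \eqref{eq} and $\me(0)\le\delta_0$, then for every $0<\ep\le1$ the system \eqref{eq} has a unique global solution, and for all $t\ge0$
\begin{gather}
\me(t)+\int_0^t\md(\tau)\,d\tau\le C\me(0),\label{uniform}\\
(1+t)^s\|U(t)\|_{Y^{m-1}}^2+\int_0^t(1+\tau)^s\md_{tan}(\tau)\,d\tau\le C\me(0).\label{decay}
\end{gather}
\end{theo}

\begin{rema}
Theorem \ref{thm1} contains \cite[Theorem 1.1]{GPWY}, where the integral in \eqref{decay} carries the weight $(1+\tau)^\sigma$ with $\frac9{10}<\sigma<s$. We have written out two conventions that are tacit there. One is the uniformity of $\varphi$ for large $x_3$. The other is the boundary condition on $U_0$. It is necessary for \eqref{uniform}, because that bound forces $U(t)\rightharpoonup U_0$ in $H^2$ as $t\to0$.
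\end{rema}

Our second result concerns the limit $\ep\to0$. Here $U^\ep$ denotes the solution given by Theorem \ref{thm1}.

\begin{theo}\label{thm2}
Let $m$, $s$ and $U_0$ be as in Theorem \ref{thm1}, with $\delta_0$ small enough. Then the limit system has a unique global solution $U^0$. It satisfies \eqref{uniform} and \eqref{decay} with $\ep=0$, and for all $t\ge0$
\[
\|(U^\ep-U^0)(t)\|_{L^2}\le C\ep^{\frac s2},\qquad \|(U^\ep-U^0)(t)\|_{L^\infty}\le C\ep^{\frac s4},
\]
with $C$ independent of $\ep$ and $t$.
\end{theo}

\begin{rema}
The rates in \cite[Theorem 1.3]{GPWY} are $\ep^{1/4}$ and $\ep^{1/8}$, and they require $m\ge5$ and the smallness of $\|\Lambda_h^{-s}\p_3^2U_0\|_{L^2}$. On the other hand, we construct $U^0$ only for data that are admissible for \eqref{eq}, whereas \cite[Theorem 1.2]{GPWY} on the limit system is stated without the condition $\p_3u_h=\p_3b_h=0$.
\end{rema}

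Below, $f\lesssim g$ means $f\le Cg$, and $f\simeq g$ means $f\lesssim g\lesssim f$. The positive constants $c,C$ never depend on $t$, $\ep$ or the solution. Section \ref{outline} describes the argument and the origin of its ingredients. Theorem \ref{thm1} is proved in Section \ref{global} and Theorem \ref{thm2} in Section \ref{rate}. Appendix \ref{app} proves the elementary inequalities that we use.

\section{Difficulties and outline of the approach}\label{outline}

The background field provides dissipation for $\p_2u$, but one derivative below the level of the energy. For this reason the integral $\int\p_2u_2\,|Z_3^{m-2}\p_3\curl u|^2dx$ is not directly bounded by $\me^{1/2}\md$. We keep the idea of \cite{GPWY} to control it by the decay of $\nabla_hu$. The decay comes from a negative Sobolev norm, as in Guo and Wang \cite{GW}. In that norm the transport term does not cancel, and $u_3\p_3$ costs a normal derivative. We pay for it by the conormal interpolation used in \cite{GPWY}, which is where $s>\frac9{10}$ enters. In \cite{GPWY} this program takes eleven lemmas and an appendix of term-by-term estimates. Here it takes three steps.

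\textbf{Step 1: One linear estimate.}
We reflect the solution across the boundary, a known device for flat slip boundaries (cf.\ \cite{BCG}). The pressure is then removed by the Leray projection of $\R^3$, and local existence is needed only for a semilinear heat system. We also replace $Z^\al$ by $\rho^{\al_3}\p^\al$, with $\rho'$ so small that $-\p_3^2$ is coercive in the conormal inner product. One linear estimate then gives the ordinary and the enhanced dissipation at every order. It uses the cross term $\int\p_2b\cdot u\,dx$ of \cite{LWZ1,GPWY}, a compensating function in the sense of \cite{SK}.

\textbf{Step 2: One commutator.}
The four quadratic terms of \eqref{eq} form a single skew-symmetric transport term. We apply the linear estimate to $\nabla\curl U$. In every product in the resulting commutator, one factor is controlled by a horizontal derivative of $U$, and all these products are estimated together.

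\textbf{Step 3: One weight.}
We apply the linear estimate again, to $A(U,\nabla U)$, where
\[
A^2=(1+|\xi_h|^{-2}+\kappa t)^s\simeq|\xi_h|^{-2s}+(1+t)^s .
\]
For small $\kappa$ the dissipation absorbs $\p_tA$. This gives the negative norm, the decay and the weighted dissipation at once. The estimate lies one derivative below the top order, so the nonlinearity can be treated as a source and no cancellation is needed. The weight is a smooth form of Schonbek's Fourier splitting \cite{Sch}. Time-frequency weights of this kind were used by Duan, Yang and Zhao \cite{DYZ} for a linearized kinetic equation.

Adding the two estimates gives $\frac d{dt}E+cD\le(1+t)^{-10s/9}E$ for a single functional $E$, as long as it is small, and Gronwall's inequality finishes the proof.

For Theorem \ref{thm2} we give the normal derivative of the difference of two solutions the decreasing weight $(1+t)^{-s}$. This makes any decay estimate for $\p_3^2U$ unnecessary. We use the resulting bound for $1+t\le\ep^{-1}$, and \eqref{decay} afterwards. A time scale analysis is also used for the compressible limit in \cite{GHPW}.

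\section{Global in time uniform regularity}\label{global}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\R^3_+)$, and $L^p_vL^q_h=L^p(\R_+;L^q(\R^2))$. The symbol $f*g$ stands for a constant coefficient bilinear expression in the components of $f$ and $g$. We set
\[
n=m-2\ge2,\qquad \mu=(1+t)^{-s},\qquad \wt f=(f,\nabla f),\qquad \|f\|_\star=\|f\|_{L^\infty_vL^2_h}.
\]
Let $\rho=x_3/(4m+x_3)$, $T^\al=\rho^{\al_3}\p^\al$ and $e_3=(0,0,1)$. Then $0\le\rho\le1$ and $0<\rho'\le\frac1{4m}$. The operators $T^\al$ obey the usual Leibniz formula, and
\begin{equation}\label{T}
\rho\,T^\al\p_3=T^{\al+e_3},\qquad \p_3T^\al=T^\al\p_3+\al_3\rho'\,T^{\al-e_3}\p_3 .
\end{equation}
Define $\la f,g\ra_k=\sum_{|\al|\le k}\la T^\al f,T^\al g\ra$, and let $\la f,g\ra_{k,h}$ be the same sum restricted to $\al_3=0$. The corresponding norms are $\|\cdot\|_k$ and $\|\cdot\|_{k,h}$.

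For a pair $V=(v,w)$ of functions with values in the same Euclidean space, put
\begin{gather*}
LV=\big(\p_1^2v+\ep\p_2^2v+\ep\p_3^2v+\p_2w,\ \Delta_hw+\ep\p_3^2w+\p_2v\big),\\
U_jV=(u_jv-b_jw,\ u_jw-b_jv),\qquad U\cdot\nabla V=\sum_{j=1}^3U_j\p_jV .
\end{gather*}
We call a vector field on $\R^3$ \emph{symmetric} if its horizontal components are even in $x_3$ and its third component is odd. A symmetric $H^2$ field satisfies the boundary conditions in \eqref{eq}. Let $\PP$ be the Leray projection of $\R^3$, acting on both members of a pair; it preserves symmetry. By a \emph{smooth solution} we mean a pair $U$ of symmetric divergence-free fields such that $U,\Lambda_h^{-s}U\in C^1_tH^k(\R^3)$ for all $k$ and
\begin{equation}\label{eqU}
\p_tU-LU=-\PP N,\qquad N=U\cdot\nabla U .
\end{equation}
The second member of $N$ is divergence-free, so the restriction of $U$ to $\R^3_+$ solves \eqref{eq}. The nonlinear estimates rest on two facts, which follow from $\nabla\cdot u=\nabla\cdot b=0$ and $U_3|_{x_3=0}=0$:
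\begin{equation}\label{structure}
\la U\cdot\nabla V,V\ra=0,\qquad \text{the entries of $\nabla U_3$ are linear combinations of those of $\nabla_hU$}.
\end{equation}

We now define the energy. Let
\begin{gather*}
Q_k(V)=\|V\|_k^2+\eta\la\p_2w,v\ra_{k-1},\\
d_k(V)=\|(\p_1v,\nabla_hw)\|_k^2+\ep\|(\p_2v,\p_3v,\p_3w)\|_k^2,\qquad D_k(V)=d_k(V)+\|\p_2v\|_{k-1}^2,
\end{gather*}
and let $Q_{k,h}$, $D_{k,h}$ be their tangential versions. With $F=(\nabla\curl u,\nabla\curl b)$ and the horizontal Fourier multiplier $A=(1+|\xi_h|^{-2}+\kappa t)^{s/2}$, set
\[
E=Q_n(F)+Q_{n,h}(A\wt U),\qquad D=D_n(F)+D_{n,h}(A\wt U),
\]
where $\wt U$ is regarded as the pair $(\wt u,\wt b)$. The constants $\eta,\kappa\in(0,1]$ depend only on $m$ and are fixed in the proofs of Lemmas \ref{linear} and \ref{low}. Note that $Q_k(V)\simeq\|V\|_k^2$ and $D_k(V)\gtrsim\|\p_1V\|_k^2+\|\nabla_hV\|_{k-1}^2$, and likewise in the tangential case.

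\begin{prop}\label{main}
There are $c,\delta>0$ such that every smooth solution satisfies
\begin{equation}\label{key}
\frac{d}{dt}E+cD\le\mu^{\frac{10}9}E
\end{equation}
at each time at which $E\le\delta$.
\end{prop}

\subsection{Equivalence of norms}

We first check that $E$ and $D$ control all the quantities in Theorem \ref{thm1}.

\begin{lemm}\label{norms}
For a smooth solution, $E\simeq\me+\mu^{-1}\|U\|_{Y^{m-1}}^2$ and $D\gtrsim\md+\mu^{-1}\md_{tan}$. In particular,
\begin{align}
\|\nabla^2U\|_n+\|\wt U\|_{n+1}+\mu^{-\frac12}\|\wt U\|_{n,h}&\lesssim E^{\frac12},\label{E}\\
\|\nabla_h\nabla^2U\|_{n-1}+\|\nabla_h\wt U\|_n+\mu^{-\frac12}\|\nabla_h\wt U\|_{n-1,h}&\lesssim D^{\frac12}.\label{D}
\end{align}
\end{lemm}

\begin{proof}
The operator $Z_3^j-\varphi^j\p_3^j$ is a combination of the $\varphi^i\p_3^i$, $i<j$, with bounded coefficients, and $\varphi\simeq\rho$. Hence $\|f\|_{H^k_{co}}\simeq\|f\|_k$. Since $\rho\le1$, we also have $\|f\|_{k+1}\lesssim\|f\|+\|\nabla f\|_k$. It follows that
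\begin{equation}\label{XY}
\|f\|_{X^{k+2}}\simeq\|\wt f\|_{k+1}+\|\nabla^2f\|_k\simeq\|\wt f\|+\|\nabla^2f\|_k,\qquad \|f\|_{Y^{k+1}}\simeq\|\wt f\|_{k,h}.
\end{equation}
As $A^2\simeq|\xi_h|^{-2s}+\mu^{-1}$, it remains to show that $\|\nabla z\|_k\lesssim\|\curl z\|_k$ when $z$ is any partial derivative of $u$ or $b$. We bound $\|T^\al\nabla z\|$, $|\al|\le k$, by induction on $\al_3$. If $\al_3=0$, then $\|\p^\al\nabla z\|=\|\p^\al\curl z\|$ by Plancherel's theorem in $\R^3$ and parity. If $\al_3\ge1$, we use $\nabla\cdot z=0$ to express $\p_3z$ linearly through $\curl z$ and $\nabla_hz$. This gives
\[
|T^\al\nabla z|\lesssim|T^\al\curl z|+|T^\al\nabla_hz|\le|T^\al\curl z|+|\nabla_hT^{\al-e_3}\p_3z|,
\]
and the induction hypothesis applies to the last term.
\end{proof}

\subsection{Enhanced dissipative estimate}

The next lemma contains all that we need about the operator $L$.

\begin{lemm}\label{linear}
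Let $1\le k\le m$. Let $V=(v,w)$ belong to $C^1_tH^j(\R^3)$ for all $j$, and suppose that corresponding components of $v$ and $w$ are both even or both odd in $x_3$. If $\p_tV-LV=G$, then
\begin{equation}\label{lin}
\frac d{dt}Q_k(V)+cD_k(V)\le2\la G,V\ra_k+C\|G\|_{k-1}^2 .
\end{equation}
The same holds for the tangential norms, and $c,C$ depend only on $m$.
\end{lemm}

\begin{proof}
If $f$ and $g$ have the same parity, then $\p^\al\p_3f\,\p^\al g$ vanishes at $x_3=0$. Integration by parts therefore gives
\[
-\la T^\al\p_3^2f,T^\al g\ra=\la T^\al\p_3f,\ T^\al\p_3g+2\al_3\rho'\,T^{\al-e_3}\p_3g\ra .
\]
Since $2\al_3\rho'\le\frac12$ for $|\al|\le m$, we obtain for $0\le l\le m$
\begin{equation}\label{coercive}
\big|\la\p_3^2f,g\ra_l+\la\p_3f,\p_3g\ra_l\big|\le\tfrac12\|\p_3f\|_l\|\p_3g\|_l .
\end{equation}
The operators $\p_1,\p_2$ are skew-symmetric for $\la\cdot,\cdot\ra_l$. Thus the coupling terms cancel in $\la LV,V\ra_l$, and
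\begin{equation}\label{basic}
\frac d{dt}\|V\|_l^2+d_l(V)\le2\la G,V\ra_l .
\end{equation}
Next, writing $G=(G_v,G_w)$, we have
\begin{align*}
\frac d{dt}\la\p_2w,v\ra_{k-1}+\|\p_2v\|_{k-1}^2
={}&\la\p_2w,\p_2w+\p_1^2v+\ep\p_2^2v+G_v\ra_{k-1}-\la\Delta_hw+G_w,\p_2v\ra_{k-1}\\
&+\ep\la\p_2w,\p_3^2v\ra_{k-1}-\ep\la\p_3^2w,\p_2v\ra_{k-1}.
\end{align*}
By \eqref{coercive}, the second line is at most $C\ep\|\p_3v\|_k\|\p_3w\|_k$. So the right side is at most $\frac12\|\p_2v\|_{k-1}^2+C_1d_k(V)+C_1\|G\|_{k-1}^2$, with $C_1\ge1$ depending only on $m$. We multiply by $\eta=1/(2C_1)$ and add \eqref{basic} with $l=k$. For the tangential norms, keep only the terms with $\al_3=0$.
\end{proof}

\subsection{Second order derivative estimate}

We now apply Lemma \ref{linear} at the top order.

\begin{lemm}\label{top}
Every smooth solution satisfies
\[
\frac d{dt}Q_n(F)+cD_n(F)\lesssim(E^{\frac12}+E)D+\mu^{\frac12}(ED)^{\frac34}.
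\]
\end{lemm}

\begin{proof}
We have $\p_tF-LF=G$ with $G=-\nabla\curl N$. By \eqref{structure},
\[
-G=U\cdot\nabla F+R,\qquad R=\nabla_hU*\nabla^2U+\nabla_h\nabla U*\nabla U .
\]
For $|\al|\le n$, the Leibniz formula and \eqref{T} give $-T^\al G=U\cdot\nabla T^\al F+R_\al$, where
\[
R_\al=T^\al R+\sum_{0\ne\beta\le\al}\binom\al\beta T^\beta U\cdot T^{\al-\beta}\nabla F-\al_3\frac{\rho'}\rho U_3T^\al F .
\]
Thus $R_\al$ is a sum of products $f*g$ of the following types, in which $\beta+\gamma=\al$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l|l}
&f&g&\text{restriction}&\text{bound for }\|f*g\|\\ \hline
\text{(a)}&T^\beta\nabla_hU&T^\gamma\nabla^2U&&\|\nabla_h\nabla U\|_n\|\nabla^2U\|_n\\
\text{(b)}&T^\beta\nabla_h\nabla U&T^\gamma\nabla U&&\|\nabla_h\nabla U\|_n\|\nabla^2U\|_n\\
\text{(c)}&T^\beta\nabla_h\nabla^2U&T^\gamma U&\gamma\ne0&\|\nabla_h\nabla^2U\|_{n-1}\|\nabla U\|_n\\
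\text{(d)}&\rho^{-1}\p^\beta U_3&T^{\gamma+e_3}\nabla^2U&\beta\ne0,\ \beta_3=0&\|\nabla\wt U_3\|_n\|\nabla^2U\|_n\\
\text{(e)}&\rho'\rho^{-1}U_3&T^\al\nabla^2U&&\|\nabla\wt U_3\|_n\|\nabla^2U\|_n
\end{array}
\]
Indeed, the horizontal part of the sum over $\beta$ is of type (c). A term $T^\beta U_3\,T^\gamma\p_3F$ of the vertical part is of type (d) if $\beta_3=0$. Otherwise it equals $T^{\beta-e_3}\p_3U_3\,T^{\gamma+e_3}F$, which is of type (a) by \eqref{structure}.

The last column comes from Lemma \ref{product}, whose index condition holds because $n+1<2n$. By \eqref{structure}, \eqref{E} and \eqref{D}, it shows that
\begin{equation}\label{R}
\|R_\al\|\lesssim(ED)^{\frac12}.
\end{equation}
For $|\al|\le n-1$, \eqref{T}, \eqref{sob} and \eqref{mean} also give
\[
\|U\cdot\nabla T^\al F\|\lesssim\|U\|_{L^\infty}\|\nabla_hF\|_{n-1}+\|U_3/\rho\|_{L^\infty}\|F\|_n\lesssim(ED)^{\frac12}.
\]
Hence $\|G\|_{n-1}^2\lesssim ED$. In view of \eqref{lin} and the cancellation in \eqref{structure}, it remains to prove that
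\begin{equation}\label{goal}
|\la R_\al,T^\al F\ra|\lesssim E^{\frac12}D+\mu^{\frac12}(ED)^{\frac34},\qquad|\al|\le n .
\end{equation}

If $\al_1+\al_2>0$, then $\|T^\al F\|\lesssim D^{1/2}$, and \eqref{goal} follows from \eqref{R}. So let $\al_1=\al_2=0$. Then type (d) does not occur. We use Lemma \ref{triple} with $H=T^\al F$, for which $\|H\|\|\p_1H\|\lesssim(ED)^{1/2}$. By \eqref{T} and \eqref{sob}, $\|T^\beta z\|_\star\lesssim\|\wt z\|_{|\beta|}$ for any $z$. The bounds in the following three cases can therefore be read off from \eqref{E} and \eqref{D}.

\emph{Type (a) with $|\gamma|<n$, and type (b) with $|\beta|<n$.} Here $\|f\|_\star+\|\p_2g\|\lesssim D^{1/2}$ and $\|g\|\lesssim E^{1/2}$. By \eqref{tri1}, the contribution is at most $CE^{1/2}D$.

\emph{Type (b) with $|\beta|=n$, and type (c).} Here $g=\nabla U$ or $g=T^\gamma U$, so $\|f\|+\|\p_2g\|_\star\lesssim D^{1/2}$ and $\|g\|_\star\lesssim E^{1/2}$. By \eqref{tri2}, the contribution is at most $CE^{1/2}D$.

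\emph{Type (a) with $|\gamma|=n$, and type (e).} Here $f=\nabla_hU$ or $f=\rho'U_3/\rho$. Using \eqref{mean} and \eqref{structure} in the second case, we get
\[
\|f\|_\star+\|\p_2f\|_\star\lesssim\|\nabla_h\wt U\|_{1,h}\lesssim(\mu D)^{\frac12},\qquad\|g\|\lesssim E^{\frac12}.
\]
By \eqref{tri2} with $f$ and $g$ exchanged, the contribution is at most $C\mu^{1/2}(ED)^{3/4}$. This proves \eqref{goal}.
\end{proof}

\subsection{Negative derivative and decay in time estimate}

The second application of Lemma \ref{linear} treats all the lower order norms.

\begin{lemm}\label{low}
Let $\nu=\mu^{5/6}E^{3/4}D^{1/4}$. Every smooth solution satisfies
\[
\frac d{dt}Q_{n,h}(A\wt U)+cD_{n,h}(A\wt U)\lesssim ED+\nu E^{\frac12}+(1+t)\nu^2 .
\]
\end{lemm}

\begin{proof}
We first show that
\begin{equation}\label{N}
\|\wt N\|_{n,h}\lesssim(\mu ED)^{\frac12},\qquad\|\wt N\|_{L^2_vL^1_h}\lesssim\nu .
\end{equation}
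By \eqref{structure},
\[
\wt N=U*\nabla_h\wt U+\nabla_hU*\nabla U+U_3\p_3\wt U .
\]
The tangential case of Lemma \ref{product} gives $\|fg\|_{n,h}\lesssim\|\nabla f\|_{n,h}\|g\|_{n,h}$. Hence
\[
\|\wt N\|_{n,h}\lesssim\|\wt U\|_{n,h}\|\nabla_h\wt U\|_{n,h}+\|\nabla_hU\|_{n,h}\|\p_3\wt U\|_{n,h}.
\]
Since $\|\nabla_hU\|_{n,h}\lesssim\|\nabla_h\wt U\|_{n-1,h}$, the first bound in \eqref{N} follows from \eqref{E} and \eqref{D}.

For the second, put $a=\|\wt U\|_{1,h}\lesssim(\mu E)^{1/2}$ and $r=\|\nabla_h\wt U\|\lesssim(\mu D)^{1/2}$, and note that $r\le a$. By \eqref{sob}, \eqref{mean} and \eqref{structure}, we have $\|U_3/\rho\|_\star\lesssim(ar)^{1/2}$. By \eqref{interp}, \eqref{E} and $n+1\ge3$, we have $\|\rho\p_3\wt U\|\lesssim\mu^{1/3}E^{1/2}$. Therefore
\begin{align*}
\|\wt N\|_{L^2_vL^1_h}&\lesssim\|U\|_\star\|\nabla_h\wt U\|+\|\nabla_hU\|_\star\|\nabla U\|+\|U_3/\rho\|_\star\|\rho\p_3\wt U\|\\
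&\lesssim ar+(ar)^{\frac12}\mu^{\frac13}E^{\frac12}\lesssim(ar)^{\frac12}\mu^{\frac13}E^{\frac12}\lesssim\nu .
\end{align*}

Now let $V=A\wt U$ and $H=(\PP N,\nabla\PP N)$. Then
\[
\p_tV-LV=BV-AH,\qquad 0\le B:=\frac{\p_tA}A\le\frac{\kappa|\xi_h|^2}{1+|\xi_h|^2}.
\]
We apply the tangential version of \eqref{lin} with $k=n$. The term $BV$ contributes at most $C\kappa\|\nabla_hV\|_{n-1,h}^2$ to the right side, with $C$ depending only on $m$. We fix $\kappa$ so small that this is absorbed by half of the dissipation.

Let $\chi$ be the projection onto $\{|\xi_h|\le1\}$. The operator $\PP$ is an $L^2$ contraction on symmetric fields and commutes with Fourier multipliers. So \eqref{N} and \eqref{neg} give $\|H\|_{n,h}\lesssim(\mu ED)^{1/2}$ and $\|\chi\Lambda_h^{-s}H\|\lesssim\nu$. Moreover,
\[
A\lesssim\mu^{-\frac12}\quad\text{if }|\xi_h|\ge1,\qquad A\le|\xi_h|^{-s}\big(1+(1+t)^{\frac12}|\xi_h|\big)\quad\text{if }|\xi_h|\le1 .
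\]
Splitting the frequencies in this way, and using $\|(1-\chi)V\|_{n,h}\lesssim\|\nabla_hV\|_{n-1,h}$, we obtain
\begin{align*}
\|AH\|_{n-1,h}^2&\lesssim ED+(1+t)\nu^2,\\
|\la AH,V\ra_{n,h}|&\lesssim\nu\|V\|+\big((ED)^{\frac12}+(1+t)^{\frac12}\nu\big)\|\nabla_hV\|_{n-1,h}.
\end{align*}
Since $\|V\|\lesssim E^{1/2}$, the lemma follows from Young's inequality.
\end{proof}

\subsection{Global in time uniform regularity}

\begin{proof}[\textbf{Proof of Proposition \ref{main}}]
Let $E\le\delta\le1$. Since $s>\frac9{10}$, we have $1+t\le\mu^{-10/9}$. Adding Lemmas \ref{top} and \ref{low} gives
\[
\frac d{dt}E+cD\le CE^{\frac12}D+C\big(\mu^{\frac12}E^{\frac34}D^{\frac34}+\mu^{\frac56}E^{\frac54}D^{\frac14}+\mu^{\frac59}E^{\frac32}D^{\frac12}\big).
\]
By Young's inequality, the right side is at most $(C\delta^{1/2}+\frac c4)D+C\mu^{10/9}E^{5/3}$. For small $\delta$ this is \eqref{key}, with $c/2$ in place of $c$.
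\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
\emph{Smooth data.} Suppose first that $U_0$ is symmetric and divergence-free, and that $U_0$ and $\Lambda_h^{-s}U_0$ lie in every $H^k(\R^3)$. The Hermitian part of the symbol of $L$ is at most $-\ep|\xi|^2$, and $N=\sum_j\p_j(U_jU)$. Hence, in $\R^3$ and for $k\ge2$,
\[
\|e^{tL}f\|_{H^k}\lesssim\big(1+(\ep t)^{-\frac12}\big)\|f\|_{H^{k-1}},\qquad\|N\|_{H^{k-1}}\le C_k\|U\|_{H^2}\|U\|_{H^k}.
\]
The contraction principle, applied to Duhamel's formula for \eqref{eqU}, gives a symmetric divergence-free solution in $C^1_tH^k$ for all $k$. It continues as long as its $H^2$ norm stays bounded. All spatial derivatives of $N$ are continuous in time with values in $L^2\cap L^2_vL^1_h$. So \eqref{neg} and Duhamel's formula show that $\Lambda_h^{-s}U\in C^1_tH^k$ as well, and $U$ is a smooth solution.

The number $K=\exp\int_0^\infty\mu^{10/9}dt$ is finite because $s>\frac9{10}$. If $KE(0)<\delta$, then Proposition \ref{main}, Gronwall's inequality and the continuity of $E$ give
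\begin{equation}\label{bound}
E(t)+c\int_0^tD\,d\tau\le KE(0)
\end{equation}
on the whole interval of existence. By Lemma \ref{norms}, the solution is global and satisfies \eqref{uniform} and \eqref{decay}.

\emph{Uniqueness.} Let $U,U'$ be two solutions of \eqref{eq}, where $U'$ satisfies \eqref{uniform}, and let $W=U-U'$. By \eqref{sob}, $\|\nabla U'\|_{L^\infty}\lesssim1$. The $L^2$ energy identity and \eqref{structure} give
\begin{equation}\label{stab}
\frac d{dt}\|W\|^2\le2|\la W\cdot\nabla U',W\ra|\lesssim\|W\|^2 ,
\end{equation}
which implies uniqueness.

\emph{General data.} Because of the boundary conditions, the symmetric extension of $U_0$ is divergence-free and lies in $H^2(\R^3)$. Let $J_\lambda$ be convolution with a nonnegative radial mollifier supported in $\{|x|\le\lambda\}$. Then $J_\lambda U_0$ is a smooth datum as above. We claim that its energy $\me$ is at most $C\me(0)$. For the unweighted norms this is clear, so by \eqref{XY} we need only bound $\|J_\lambda f\|_n$ for $f=\nabla^2U_0$. In the strip $0<x_3\le2\lambda$ we use
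\[
\rho\le\lambda,\qquad\|\p^\al J_\lambda f\|\lesssim\lambda^{-\al_3}\|\p_1^{\al_1}\p_2^{\al_2}f\| .
\]
For $x_3>2\lambda$ we have $\rho(x_3)\le2\rho(y_3)$ whenever $|x-y|\le\lambda$, and so $|T^\al J_\lambda f|\le2^{\al_3}J_\lambda|T^\al f|$ there. Thus $\|J_\lambda f\|_n\lesssim\|f\|_n$, which proves the claim.

For small $\delta_0$, the solutions with data $J_\lambda U_0$ are therefore global and satisfy \eqref{uniform} and \eqref{decay} uniformly in $\lambda$. By \eqref{stab} they converge in $L^2$ as $\lambda\to0$, locally uniformly in time. Being bounded in $H^2(\R^3)$, they also converge in $H^1$. The limit is symmetric, belongs to $L^\infty_tH^2(\R^3)$ and solves \eqref{eqU}, hence \eqref{eq}. It inherits \eqref{uniform} and \eqref{decay} by weak lower semicontinuity.
\end{proof}

\section{Convergence rate of solution}\label{rate}

It suffices to compare two smooth solutions with different positive parameters.

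\begin{lemm}\label{compare}
Let $U$ and $U'$ be the smooth solutions with the same datum $J_\lambda U_0$ and with parameters $\ep$ and $\ep'$, where $0<\ep'\le\ep\le1$. If $\delta_0$ is small, then $\|(U-U')(t)\|^2\lesssim\ep^s$ for all $t\ge0$.
\end{lemm}

\begin{proof}
In this proof $E$ and $D$ denote the sums of the functionals of the two solutions. By \eqref{bound}, $E\lesssim\delta_0$, and $\Gamma=D+\mu^2$ satisfies $\int_0^\infty\Gamma\,dt\lesssim1$. The difference $W=U-U'$ solves $\p_tW-LW=S-\PP M$, where $L$ has parameter $\ep$ and
\[
S=(\ep-\ep')(\p_2^2u'+\p_3^2u',\ \p_3^2b'),\qquad M=U\cdot\nabla W+W\cdot\nabla U' .
\]
Note that \eqref{structure} also holds with $W$ in place of $U$. Put
\[
\oE=Q_{1,h}(W)+\mu\|\p_3W\|^2,\qquad\oD=D_{1,h}(W)+\mu\,d_0(\p_3W).
\]
We apply \eqref{lin} to $W$, and \eqref{basic} with $l=0$ to $\p_3W$. Since $\PP W=W$ and $\mu$ decreases,
\begin{equation}\label{diff}
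\frac d{dt}\oE+c\oD\lesssim|\la S-M,W\ra_{1,h}|+\mu|\la\p_3(S-M),\p_3W\ra|+\|S\|^2+\|M\|^2 .
\end{equation}
After one integration by parts in the inner products, \eqref{E} bounds the terms containing $S$ by $C(\ep\mu\oD)^{1/2}+C\ep^2$.

Let $i\in\{1,2\}$ and $P\in\{U,U',\p_iU,\p_iU'\}$. By \eqref{sob}, Lemma \ref{product} and $\|\nabla P_3\|_{1,h}\lesssim(\mu D)^{1/2}$,
\begin{align*}
\|P\cdot\nabla W\|+\|W\cdot\nabla P\|
&\lesssim\|P\|_{L^\infty}\|\nabla_hW\|+\|\nabla P_3\|_{1,h}\|\p_3W\|\\
&\quad+\|\nabla\nabla_hP\|\|W\|_{1,h}+\|\nabla W_3\|\|\p_3P\|_{1,h}
\lesssim(E\oD)^{\frac12}+(D\oE)^{\frac12}.
\end{align*}
Also $\|\p_iW\cdot\nabla U'\|\lesssim(E\oD)^{1/2}$ and $\la U\cdot\nabla\p_iW,\p_iW\ra=0$. Hence
\[
\|M\|^2+|\la\p_iM,\p_iW\ra|\lesssim E^{\frac12}\oD+D\oE+(D\oE\,\oD)^{\frac12}.
\]

It remains to treat $\la M,W\ra$ and $\mu\la\p_3M,\p_3W\ra$, in which the transport terms again cancel. Let $(P,H)$ be $(U',W)$ or $\mu^{1/2}(\p_3U',\p_3W)$. In both cases
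\begin{gather*}
\|\nabla_hP\|_\star\lesssim D^{\frac12},\qquad\|\p_3P\|\|\p_2\p_3P\|\lesssim\mu D^{\frac12},\\
\|W_3\|_\star^2+\|W\|\|\p_2W\|+\|H\|\|\p_1H\|\lesssim(\oE\,\oD)^{\frac12}.
\end{gather*}
So \eqref{tri1} gives $|\la W\cdot\nabla P,H\ra|\lesssim(\Gamma\oE\,\oD)^{1/2}$. The remaining part of $\p_3M$ is $\p_3U\cdot\nabla W+\p_3W\cdot\nabla U'$. By \eqref{structure} it has the form $\p_3W*\nabla_h(U,U')+\nabla_hW*\p_3(U,U')$, and by \eqref{tri2} it contributes at most
\[
C(\mu D)^{\frac12}\oE^{\frac34}\oD^{\frac14}+CD^{\frac14}\oE^{\frac14}\oD^{\frac34}.
\]

We insert these bounds into \eqref{diff} and use Young's inequality, the smallness of $E$ and $(\mu D)^{2/3}\le\Gamma$. The result is
\[
\frac d{dt}\oE\lesssim\Gamma\oE+\ep\mu+\ep^2,\qquad\oE(0)=0 .
\]
For $1+t\le\ep^{-1}$, Gronwall's inequality gives $\oE(t)\lesssim\ep(1+t)^{1-s}+\ep^2t\lesssim\ep^s$. For $1+t\ge\ep^{-1}$, \eqref{E} gives $\|W\|^2\lesssim\mu\le\ep^s$.
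\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Letting $\lambda\to0$ in Lemma \ref{compare}, we find $\sup_t\|U^\ep-U^{\ep'}\|\lesssim\ep^{s/2}$ for $\ep'\le\ep$. Thus $U^\ep$ converges in $L^2$, uniformly in time and at the stated rate, to some $U^0$. As in the proof of Theorem \ref{thm1}, $U^0$ solves the limit system and inherits \eqref{uniform} and \eqref{decay}. It is unique because \eqref{stab} also holds for the limit system. The $L^\infty$ rate follows from \eqref{uniform} and \eqref{GN}, applied to the symmetric extension of $U^\ep-U^0$.
\end{proof}

\appendix
\section{Some useful inequalities}\label{app}

We use the notation of Section \ref{global}. The inequalities are stated for functions that lie in every $H^k$, and they extend by density.

\begin{lemm}
For $0<s<1$, and with $\chi$ the projection onto $\{|\xi_h|\le1\}$,
\begin{gather}
\|f\|_\star^2\le2\|f\|\|\p_3f\|,\qquad\|f\|_{L^\infty_vL^4_h}\lesssim\|\nabla f\|,\qquad\|f\|_{L^\infty}\lesssim\|\nabla f\|_{1,h},\label{sob}\\
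\|\chi\Lambda_h^{-s}f\|\lesssim\|f\|_{L^2_vL^1_h},\label{neg}\\
\|f\|_1\lesssim\|f\|^{\frac23}\|f\|_3^{\frac13}.\label{interp}
\end{gather}
If $f$ vanishes at $x_3=0$, then for $2\le q\le\infty$
\begin{equation}\label{mean}
\|\rho'f/\rho\|_{L^\infty_vL^q_h}\le\|\p_3f\|_{L^\infty_vL^q_h},\qquad\|f/\rho\|_{L^\infty_vL^q_h}\lesssim\|(f,\p_3f)\|_{L^\infty_vL^q_h}.
\end{equation}
For functions on $\R^3$,
\begin{equation}\label{GN}
\|f\|_{L^\infty(\R^3)}^2\lesssim\|f\|_{L^2(\R^3)}\|(\nabla_h^4f,\p_3^2f)\|_{L^2(\R^3)}.
\end{equation}
\end{lemm}

\begin{proof}
The first two inequalities in \eqref{sob} follow by integrating $\p_3|f|^2$ and $\p_3|f|^4$, and using $\int|f|^3|\p_3f|\le\|f\|_{L^6}^3\|\p_3f\|\lesssim\|\nabla f\|^4$. The third follows from the second and $W^{1,4}(\R^2)\subset L^\infty(\R^2)$. For \eqref{neg}, the horizontal Fourier transform of $f$ is bounded by $\|f\|_{L^1_h}$, and $|\xi_h|^{-2s}$ is integrable on the unit disc.

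For \eqref{interp}, if $\al_3\ge1$, integration by parts gives
\[
\|T^\al f\|^2=-\la T^{\al+e_3}f+2\al_3\rho'\,T^\al f,\ T^{\al-e_3}f\ra .
\]
If $\al_3=0$ and $\al\ne0$, we integrate by parts in a horizontal variable instead. Hence $\|f\|_k^2\lesssim\|f\|_{k-1}\|f\|_{k+1}$, and the cases $k=1,2$ give \eqref{interp}.

The bounds \eqref{mean} follow from $\|f(\cdot,x_3)\|_{L^q_h}\le x_3\|\p_3f\|_{L^\infty_vL^q_h}$, since $\rho'/\rho\le1/x_3$ and $1/\rho=1+4m/x_3$. Finally, let $\omega=|\xi_h|^4+\xi_3^2$. The measure of $\{\omega\le r\}$ is a constant multiple of $r$. Therefore $\|\hat f\|_{L^1}\lesssim r^{1/2}\|\hat f\|_{L^2}+r^{-1/2}\|\omega\hat f\|_{L^2}$, and optimizing in $r$ gives \eqref{GN}.
\end{proof}

\begin{lemm}\label{product}
Let $|\beta|\le k$, $|\gamma|\le l$ and $|\beta|+|\gamma|<k+l$. Then
\[
\|T^\beta f\,T^\gamma g\|\lesssim\|\nabla f\|_k\|g\|_l .
\]
If $\beta_3=\gamma_3=0$, the tangential norms suffice on the right. If $\beta_3=0$ and $f$ vanishes at $x_3=0$, then
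\[
\|\rho^{-1}\p^\beta f\,T^\gamma g\|\lesssim\|\nabla\wt f\|_k\|g\|_l .
\]
\end{lemm}

\begin{proof}
If $|\beta|<k$, place the two factors in $L^\infty$ and $L^2$. Otherwise $|\gamma|<l$, and we place them in $L^\infty_vL^4_h$ and $L^2_vL^4_h$. Now use \eqref{sob}, \eqref{T} and $H^1(\R^2)\subset L^4(\R^2)$. For the last assertion, apply \eqref{mean} to $\p^\beta f$ first.
\end{proof}

The last lemma is the anisotropic inequality of Cao and Wu \cite{CW}, integrated in $x_3$.

\begin{lemm}\label{triple}
We have
\begin{align}
\int_{\R^3_+}|fgH|\,dx&\le2\|f\|_\star\big(\|g\|\|\p_2g\|\|H\|\|\p_1H\|\big)^{\frac12},\label{tri1}\\
\int_{\R^3_+}|fgH|\,dx&\le2\|f\|\big(\|g\|_\star\|\p_2g\|_\star\|H\|\|\p_1H\|\big)^{\frac12}.\label{tri2}
\end{align}
\end{lemm}

\begin{proof}
On each horizontal plane,
\[
\|gH\|_{L^2_h}^2\le\int_\R\sup_{x_2}|g|^2dx_1\int_\R\sup_{x_1}|H|^2dx_2\le4\|g\|_{L^2_h}\|\p_2g\|_{L^2_h}\|H\|_{L^2_h}\|\p_1H\|_{L^2_h}.
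\]
Both bounds follow from the Cauchy-Schwarz inequality in $x_h$ and H\"older's inequality in $x_3$.
\end{proof}

\end{document}
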